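# On Tactics and Countably Closed Complete Boolean Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $V=L$, there is a complete Boolean algebra that is not countably closed although the second player wins the descending chain game without remembering any earlier move. In ZFC, we characterize the algebras with such a strategy, and we answer a question of Balcar on $\sigma$-closed dense subsets.

## Introduction

An ordered set is *$\sigma$-closed* if each descending $\omega$-sequence in it is bounded below. A complete Boolean algebra $B$ is *countably closed* if some dense subset of $B^+=B-\{0\}$ is $\sigma$-closed. In Jech's game [4], players I and II take turns choosing the terms of a descending $\omega$-sequence in $B^+$, and II wins if the sequence has a lower bound in $B^+$. A *tactic* is a function $\tau:B^+\to B^+$ with $\tau(b)\le b$; player II follows it by answering every move $b$ with $\tau(b)$. A $\sigma$-closed dense set provides a winning tactic, and a winning tactic is a winning strategy.

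Is countable closure characterized by the game? A winning strategy for II suffices when $B$ has a dense subset of size $\aleph_1$ (Foreman [3]) or $2^{\aleph_0}$ (Vojtáš [9], Veličković [8]). Jech and Shelah [6] forced an ordering $P$ whose completion $B(P)$ is not countably closed, although it becomes so when $P$ is multiplied by a Lévy collapse. Thus a winning strategy need not suffice.

Their argument uses a $\sigma$-closed dense set only to obtain a $\sigma$-closed ordering contained in the given one, and a winning tactic would serve the same purpose. Tactics are known to be stronger than strategies in the topological game (Debs [2]). So the possibility remains that countable closure is equivalent to the existence of a winning *tactic*. We show that this equivalence fails in $L$.

Let $E=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. Both CH and $\diamondsuit(E)$ hold in $L$ [7].

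**Theorem 1.** *Assume CH and $\diamondsuit(E)$. There is an ordering $P$ of size $\aleph_2$ with the $\aleph_2$-chain condition such that II has a winning tactic in $B(P)$, but $B(P)$ is not countably closed.*

By Foreman's theorem the size $\aleph_2$ is least possible. The other two theorems are proved in ZFC. Jech [5] characterized winning strategies by products with $\sigma$-closed forcing. Tactics correspond to products with highly closed forcing. For regular uncountable $\lambda$, let $C_\lambda$ be the tree $\lambda^{<\lambda}$, with longer sequences stronger.

**Theorem 2.** *Let $B$ have a dense subset of infinite size $\kappa$.*

(a) *If II has a winning tactic in $B$, then $B(B^+\times C_\lambda)$ is countably closed for every regular uncountable $\lambda\ge\kappa$.*

(b) *If $B(B^+\times C_\lambda)$ is countably closed for some regular $\lambda>\kappa$, then II has a winning tactic in $B$.*

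For the $P$ of Theorem 1, therefore, $B(P\times C_\lambda)$ is countably closed for all regular $\lambda\ge\omega_2$. The collapse in [6] can thus be replaced by an arbitrarily closed forcing. For $\lambda=\omega_2$ the product preserves all cardinals, by Easton's lemma.

Balcar asked whether having a $\sigma$-closed dense subset is a property shared by any two dense subsets of one ordering. Zapletal [10] proved that a negative answer is consistent. We obtain it outright.

**Theorem 3.** *There is a countably closed complete Boolean algebra $B$ and a dense set $P\subset B^+$ such that $P$ has no $\sigma$-closed dense subset.*

We have not proved Theorem 1 in ZFC, and we do not know whether its hypothesis can be dropped.

The $P$ of Theorem 1 is $\sigma$-closed but far from separative: a condition can force uncountably many others into the generic filter without including them. The tactic works because one move suffices to collect all these consequences in a coherent set. A dense set fails because, by $\diamondsuit(E)$, some of its elements have consequences that prolong a chain with meet $0$.

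## Conditions

Assume CH and $\diamondsuit(E)$ until Theorem 1 is proved. Then $|H(\omega_2)|=\aleph_2$, and we fix $\langle Z_\delta:\delta\in E\rangle$ such that for every $f:\omega_2\to H(\omega_2)$ the set $\{\delta\in E:f\restriction\delta=Z_\delta\}$ is stationary.

For $X\subset\omega_2\times\omega_1$ let $X(\alpha)=\{\xi:(\alpha,\xi)\in X\}$, $\operatorname{dom}X=\{\alpha:X(\alpha)\ne\emptyset\}$ and $X\restriction\gamma=X\cap(\gamma\times\omega_1)$.

We shall define by recursion a set $S\subset E$ and, for each $\delta\in S$, a *scheme*. A scheme consists of:

- a countable set $r\subset\delta\times\omega_1$;
- a continuous increasing sequence $\langle\gamma_j:j<\omega_1\rangle$ of ordinals outside $S$, cofinal in $\delta$; the intervals $I_j=[\gamma_j,\gamma_{j+1})$ are the *blocks*;
- for $j<\omega_1$ and $k\le j+1$, a family $O_{j,k}$ of countable subsets of $\gamma_{j+1}\times\omega_1$, with a distinguished member $q_{j,k}$.

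We add a superscript $\delta$ when necessary. A set *meets $(j,k)$ at $\delta$* if it includes a member of $O^\delta_{j,k}$. For nonempty $K\subset j+2$ put $Q_j(K)=\bigcup_{k\in K}q_{j,k}$.

Let $X$ be countable and $\delta\in S\cap\operatorname{dom}X$. The *height* $h_X(\delta)$ is the least $h$ such that $X(\delta)\subset h+1$ and $\operatorname{dom}X\cap[\gamma_h,\delta)=\emptyset$. The interval $[\gamma_h,\delta)$ is the *gap* of $X$ at $\delta$. Distinct gaps of $X$ are disjoint.

**Definition.** $P$ is the set of all countable $p\subset\omega_2\times\omega_1$ such that

1. $|p(\alpha)|\le1$ for $\alpha\notin S$;
2. for every $\delta\in S\cap\operatorname{dom}p$ we have $r^\delta\subset p$, and $p$ meets $(j,k)$ at $\delta$ whenever $k\in p(\delta)$, $k\le j+1$ and $j<h_p(\delta)$.

Larger sets are stronger. We let $P_\gamma=\{p\in P:\operatorname{dom}p\subset\gamma\}$; this depends only on the schemes below $\gamma$.

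A nonempty set $q$ is a *piece over $r$* if $\beta=\min\operatorname{dom}q$ is not in $S$, $r\in P_\beta$ and $r\cup q\in P$. The gaps of $q$ lie above $\beta$ and are also gaps of $r\cup q$. Every scheme will satisfy

3. $r\in P_{\gamma_0}$, and each $Q_j(K)$ is a piece over $r$ whose domain is included in $I_j$.

The first two lemmas use nothing else about the schemes, so they are available during the recursion.

**Lemma 1.** *Let $p\in P$.*

(i) *Every $p\restriction\gamma$ is a condition, and so is the union of any countable chain of conditions.*

(ii) *Suppose that $\gamma\in\operatorname{dom}p-S$, or that $\gamma=\alpha+1$ with $\alpha\in\operatorname{dom}p$. If $p\restriction\gamma\subset v\in P_\gamma$, then $v\cup p\in P$. In particular, if $q$ is a piece over $r$ and $r\subset v\in P_{\min\operatorname{dom}q}$, then $v\cup q\in P$.*

(iii) *If $\alpha\notin S\cup\operatorname{dom}p$ lies in no gap of $p$, then $p\cup\{(\alpha,\xi)\}\in P$ for all $\xi<\omega_1$.*

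*Proof.* Clause (2) at $\delta$ concerns only $p\restriction(\delta+1)$, and the height of the union of a chain is the supremum of the heights. This gives (i). In (ii), clause (2) holds at $\delta<\gamma$ because it holds in $v$. The gaps of $p$ at points $\delta\ge\gamma$ begin at or above $\gamma$, so these heights do not change. In (iii) no height changes. ∎

If $X$ is a condition or a piece, let $X^+$ result from $X$ by adding, for each $\delta\in S\cap\operatorname{dom}X$, the set

$$\{(\delta,h+1)\}\cup Q^\delta_h\big(X(\delta)\cup\{h+1\}\big),\qquad\text{where }h=h_X(\delta).$$

**Lemma 2.** *Let $p\in P$.*

(i) *If $\delta\in S\cap\operatorname{dom}p$ and $j\ge h=h_p(\delta)$, then $p\cup\bigcup_{h\le i\le j}Q_i(p(\delta))$ is a condition of height $j+1$ at $\delta$.*

(ii) *$p^+\in P$, and if $q$ is a piece over $r$ then so is $q^+$.*

(iii) *If $\beta\notin S$, then $p$ has an extension with $\beta$ in its domain. The new pairs can be taken at $\beta$ or in the gap of $p$ that contains $\beta$.*

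*Proof.* (i) Add the pieces to $p\restriction\delta$ one by one, using (3) and Lemma 1. Together with $\{\delta\}\times p(\delta)$ the result satisfies (2) at $\delta$. Now apply Lemma 1(ii) at $\delta+1$.

(ii) The same argument handles each $\delta$. Since the gaps are disjoint, the countably many steps do not interfere with one another.

(iii) If $\beta$ lies in the gap at $\delta$, use (i) to fill that gap through the block containing $\beta$. If $\beta$ still lies in a gap, it is a gap inside this block, at a point smaller than $\delta$. After finitely many steps Lemma 1(iii) applies, unless $\beta$ is already in the domain. ∎

We now define the schemes.

**Definition.** For $\gamma\in E-S$, a *$\gamma$-position* is a pair $(r,\langle s_n:n<\omega\rangle)$ such that each $s_n$ is a piece over $r$, $\min\operatorname{dom}s_n=\gamma$, and the conditions $r\cup s_n$ are pairwise incompatible.

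Let $\delta\in E$, and suppose that the construction below $\delta$ is complete. Put $\delta\in S$ if $Z_\delta$ is a function on $\delta$ such that

- $Y=\{\gamma:Z_\delta(\gamma)\ne\emptyset\}$ is an unbounded subset of $\delta$, included in $E-S$;
- for $\gamma\in Y$, $Z_\delta(\gamma)$ is a $\gamma$-position whose pieces are subsets of $\delta\times\omega_1$;
- all these positions have the same first coordinate $r$.

This $r$ is $r^\delta$. Choose the $\gamma_j$ so that $\gamma_0$ is a successor ordinal with $r\in P_{\gamma_0}$, and so that for successor $j$ we have $\gamma_j\in Y$ and the pieces of $Z_\delta(\gamma_j)$ lie below $\gamma_{j+1}$.

If $j$ is zero or a limit, let

$$q_{j,k}=\{(\gamma_j+k,0)\},\qquad O_{j,k}=\{q_{j,k}\}.$$

If $j$ is a successor and $Z_\delta(\gamma_j)=(r,\langle s_n\rangle_n)$, let

$$q_{j,0}=s_0,\qquad q_{j,k+1}=(q_{j,k})^+,\qquad q_{j,k}=\bigcup_{l<k}q_{j,l}\ \text{ for limit }k.$$

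Lemmas 1 and 2 give (3).

It remains to define $O_{j,k}$ for successor $j$. A *request* is a tuple $(\vartheta,K,A,\langle W_h:h<\vartheta\rangle)$ with $\vartheta<\omega_1$, $K\subset\vartheta+1$ and $A,W_h\in P_\delta$. By CH there are $\aleph_1$ requests. Assign a request to each successor $j$, in such a way that every request is used uncountably often.

Proceed by recursion on $j$. The request assigned to $j$ is *active* if $\vartheta\le j$, $A$ and all the $W_h$ are in $P_{\gamma_j}$, and for each $h<\vartheta$,

4. $\gamma_h\in\operatorname{dom}W_h$, $\;W_h\restriction\gamma_h\subset A$, and $W_h\cup\big(\{\delta\}\times(K\cap(h+1))\big)$ satisfies (2).

This involves only the blocks before $I_j$. If the request is not active, let $O_{j,k}=\{q_{j,k}\}$. If it is active, let $O_{j,k}$ consist of

- the set $q_{j,k}$;
- the sets $W_h$ for $h<\vartheta$, which we call the *exceptions* of the block;
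- in case $k\in K$, the sets $A\cup s_n$ for $n\ge1$.

This completes the construction. The set $E-S$ is stationary, because the constant function with value $\emptyset$ is guessed stationarily often.

We shall use the following fact.

5. If $X=Y^+$ and $\delta\in S\cap\operatorname{dom}X$, then $h_X(\delta)$ is a successor ordinal and is the largest element of $X(\delta)$.

For $\delta\in\operatorname{dom}Y$ this is immediate. Any other $\delta$ lies in the domain of an added set $q_{h,h+1}=(q_{h,h})^+$, and induction on $\sup\operatorname{dom}Y$ applies.

**Lemma 3.** *$P$ has size $\aleph_2$ and satisfies the $\aleph_2$-chain condition.*

*Proof.* The size is $\aleph_2$ by CH. Let conditions $p_\gamma$ be given for $\gamma\in E-S$. By Lemma 2(iii) we may assume that $\gamma\in\operatorname{dom}p_\gamma$. By Fodor's theorem and CH there are $\gamma<\gamma'$ with $p_\gamma\restriction\gamma=p_{\gamma'}\restriction\gamma'$ and $p_\gamma\in P_{\gamma'}$. These two conditions are compatible by Lemma 1(ii). ∎

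## The Tactic

Let $\Gamma$ name the union of the generic filter. If $X$ is countable and $p\Vdash X\subset\Gamma$, then by Lemma 1(i) the conditions including $X$ are dense below $p$.

**Definition.** A set $F\subset\omega_2\times\omega_1$ is a *frame* if it satisfies (1) and, for every $\delta\in S\cap\operatorname{dom}F$, the ordinal $h=\sup F(\delta)$ is countable and:

6. $r^\delta\subset F$, and $F$ meets $(j,k)$ at $\delta$ whenever $k\in F(\delta)$, $k\le j+1$ and $j<h$;
7. if $j\ge h$ and $\operatorname{dom}F\cap I^\delta_j\ne\emptyset$, then $Q^\delta_j(F(\delta))\subset F$, and every $\varepsilon\in S\cap\operatorname{dom}F\cap I^\delta_j$ satisfies $\gamma^\varepsilon_{\sup F(\varepsilon)}\ge\gamma^\delta_j$.

**Lemma 4.** *The union of an increasing $\omega$-sequence of frames is a frame. Every countable subset of a frame is included in a condition.*

*Proof.* For the first statement, note that $\sup F(\delta)$ is the supremum of its values in the sequence, and that $Q_j$ commutes with unions. Each instance of (6) or (7) for the union then follows from the corresponding instances for all sufficiently late terms.

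For the second, call a set $X$ *full at $\delta$* if $r^\delta\subset X$ and $X$ meets $(j,k)$ at $\delta$ for all $k\in X(\delta)$ and all $j<\omega_1$ with $k\le j+1$. For a piece $q$ over $r$, define by recursion on $\sup\operatorname{dom}q$

$$\overline q=q\cup\bigcup\Big\{\overline{Q^\delta_j(q(\delta))}:\delta\in S\cap\operatorname{dom}q,\ j\ge h_q(\delta)\Big\}.$$

By induction, the new pairs lie in the gaps of $q$, the set $\overline q$ satisfies (1), and $r\cup\overline q$ is full at every point of $S\cap\operatorname{dom}\overline q$.

Let $F$ be a frame. Call $I^\delta_j$ *vacant* if $\delta\in S\cap\operatorname{dom}F$, $j\ge\sup F(\delta)$ and $I^\delta_j\cap\operatorname{dom}F=\emptyset$. The vacant blocks are pairwise disjoint. For suppose that $\varepsilon<\delta$ and that a vacant block of $\varepsilon$ intersects the vacant block $I^\delta_j$. Then $\varepsilon\in I^\delta_i$ for some $i>j$. By (7) all vacant blocks of $\varepsilon$ begin at or above $\gamma^\delta_i$, a contradiction.

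Add $\overline{Q^\delta_j(F(\delta))}$ to $F$ for every vacant $I^\delta_j$. The resulting set $F'$ satisfies (1) and is full at every point of $S\cap\operatorname{dom}F'$.

Given a countable $X_0\subset F$, choose countable sets $X_0\subset X_1\subset\cdots\subset F'$ such that $X_{n+1}$ includes the sets that (2) demands of $X_n$. Then $\bigcup_nX_n$ is a condition. ∎

For $p\in P$, let $\mathcal E(p)$ be the least family that contains $p^+$ and has the following closure property:

> if $e\in\mathcal E(p)$, $\delta\in S\cap\operatorname{dom}e$, $j\ge h_e(\delta)$ and $p^+\Vdash Q^\delta_j(e(\delta))\subset\Gamma$, then $Q^\delta_j(e(\delta))\in\mathcal E(p)$.

Let $F(p)=\bigcup\mathcal E(p)$.

**Lemma 5.** *$F(p)$ is a frame, and $p^+\Vdash F(p)\subset\Gamma$.*

*Proof.* The second statement holds by definition. By induction and (5), every $e\in\mathcal E(p)$ either has the form $Y^+$ or has no point of $S$ in its domain. Hence $h_e(\delta)=\max e(\delta)$ for $\delta\in S\cap\operatorname{dom}e$.

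The family $\mathcal E(p)$ is naturally a tree. The immediate successors of $e$ lie in distinct blocks within the gaps of $e$, and their own gaps lie in these same blocks. So the members of $\mathcal E(p)$ have disjoint domains, and (1) and (7) hold. Clause (6) holds because $p^+$ is a condition and every other member is a piece over a subset of $F(p)$. ∎

The point of the construction is that $F(p)$, which is forced by $p^+$, contains everything forced by $p$. We first need a way to keep a pair out of $\Gamma$.

**Lemma 6.** *If $u\in P$, $(\alpha,\xi)\notin u$ and $\alpha$ lies in no gap of $u$, then some extension of $u$ forces $(\alpha,\xi)\notin\Gamma$.*

*Proof.* If $\alpha\notin S$, then either $\alpha\in\operatorname{dom}u$ and $u$ itself works, or we add $(\alpha,\xi+1)$.

Let $\alpha\in S$. Take a limit $j>\xi$ such that $\gamma^\alpha_j$ is above $\operatorname{dom}u\cap\alpha$ and $j>\sup u(\alpha)$. If $\alpha\in\operatorname{dom}u$, first extend $u$ through the block $I^\alpha_j$ by Lemma 2(i). In either case $z=\gamma^\alpha_j+\xi$ is neither in the domain nor in a gap, so we may add $(z,1)$. A further extension containing $(\alpha,\xi)$ would have to meet $(j,\xi)$ at $\alpha$, and so would contain $(z,0)$. This contradicts (1). ∎

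**Lemma 7.** *If $p\Vdash(\alpha,\xi)\in\Gamma$, then $(\alpha,\xi)\in F(p)$.*

*Proof.* Assume that $(\alpha,\xi)\notin F(p)$. We shall find an extension of $p$ to which Lemma 6 applies.

Let $p_0=p$, and suppose that $p_i$ is defined. If $\alpha$ lies in no gap of $p_i$, stop. Otherwise let $\alpha$ lie in the gap at $\delta_i$. Using the scheme at $\delta_i$, let $h_i=h_{p_i}(\delta_i)$ and $K_i=p_i(\delta_i)$, let $j_i\ge h_i$ be such that $\alpha\in I_{j_i}$, and let

$$R_i=Q_{j_i}(K_i\cup\{h_i+1\}).$$

If $p^+$ does not force $R_i\subset\Gamma$, stop. Otherwise put $p_{i+1}=q_{j_i,h_i}$ if $j_i$ is a successor, and $p_{i+1}=Q_{j_i}(K_i)$ if it is not. Thus $p_{i+1}$ is a piece in $I_{j_i}$, and

$$Q_{j_i}(K_i)\subset p_{i+1}\subset p_{i+1}^+\subset R_i,$$

with $p_{i+1}^+=R_i$ when $j_i$ is a successor. The $\delta_i$ decrease, so the process stops at some $p_n$.

For each $i\le n$, the set $p_i^+$ is included in a member $e$ of $\mathcal E(p)$ that has the same values as $p_i^+$ at the points of $S\cap\operatorname{dom}p_i^+$. Indeed, suppose that this holds for some $i<n$. If $j_i=h_i$, then $R_i\subset p_i^+$ and the same $e$ works for $i+1$. If $j_i>h_i$, then $R_i=Q_{j_i}(e(\delta_i))\in\mathcal E(p)$. It follows that $(\alpha,\xi)\notin p_n$, and that $p^+$ forces $p_0^+\cup\dots\cup p_n^+\subset\Gamma$.

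Let $v$ be any condition including $p_0^+\cup\dots\cup p_n^+$. Define

$$u_0=p,\qquad u_{i+1}=u_i\cup\big(v\restriction\gamma^{\delta_i}_{j_i}\big)\cup p_{i+1}.$$

We claim that each $u_i$ is a condition included in $v$, and that $u_{i+1}$ agrees with $p_{i+1}$ on the block $I^{\delta_i}_{j_i}$ and has the same gaps there.

For the inductive step consider

$$w=\big(v\restriction\gamma^{\delta_i}_{j_i}\big)\cup p_{i+1}\cup(\{\delta_i\}\times K_i).$$

Its part below $\delta_i$ is a condition by Lemma 1(ii). It satisfies (2) at $\delta_i$, since $v$ takes care of the blocks before $I_{j_i}$ and $p_{i+1}$ takes care of $I_{j_i}$. Also $w\supset u_i\restriction(\delta_i+1)$, because $u_i\subset v$ and $u_i$ has no pairs in $[\gamma_{h_i},\delta_i)$. By Lemma 1(ii), $u_{i+1}=w\cup u_i$ is a condition. The assertions about the block are now clear.

If we stopped because $\alpha$ lies in no gap of $p_n$, then Lemma 6 applies to $u_n$, and we are done.

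Suppose that we stopped because $p^+$ does not force $R_n\subset\Gamma$. Write $\delta,h,j,K$ for $\delta_n,h_n,j_n,K_n$. Choose the condition $v$ above so that $R_n\not\subset v$ and $h_v(\delta)>j$. This is possible: first extend $p^+$ to force some pair of $R_n$ out of $\Gamma$, and then extend further.

The condition $v$ meets $(j,k)$ for every $k\in K\cup\{h+1\}$, and it does not include $R_n$. So $j$ is a successor with an active request, say $(\vartheta,K^*,A,\langle W_l:l<\vartheta\rangle)$, and $q_{j,h+1}=R_n\not\subset v$.

We claim that there is $y\in P_{\gamma_j}$ such that

8. $v\restriction\gamma_h\subset y$, the set $y\cup(\{\delta\}\times K)$ is a condition, and $y$ includes an exception of $I_j$.

If $v$ includes an exception, take $y=v\restriction\gamma_j$. Suppose that it does not. Since $v$ meets $(j,h+1)$, we have $h+1\in K^*$ and $A\cup s_m\subset v$ for some $m\ge1$. In particular $h<\vartheta$. As $r\cup s_0$ and $r\cup s_m$ are incompatible, $v$ includes no $q_{j,k}$. But $v$ meets $(j,k)$ for every $k\in K$, and therefore $K\subset K^*\cap(h+1)$.

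By (4), $W_h\cup(\{\delta\}\times K)$ is a condition with $\gamma_h$ in its domain, and $W_h\restriction\gamma_h\subset A\restriction\gamma_h\subset v\restriction\gamma_h$. By Lemma 1(ii), $y=(v\restriction\gamma_h)\cup W_h$ satisfies (8).

Using Lemma 2(i), enlarge $y$ within $P_{\gamma_j}$ so that it meets $(i,k)$ for all $i<j$ and all $k\in K$ with $k\le i+1$. Choose $\beta\in\{\gamma_j,\gamma_j+1\}$ different from $\alpha$. The set

$$w=y\cup\{(\beta,0)\}\cup(\{\delta\}\times K)$$

is a condition of height $j+1$ at $\delta$, since the exception meets every $(j,k)$. It includes $u_n\restriction(\delta+1)$, so $w\cup u_n$ is a condition extending $p$. The point $\alpha$ is neither in its domain nor in one of its gaps, and Lemma 6 applies. ∎

From now on we identify each condition with its image in $B(P)$, and $\le$ denotes the order of $B(P)$.

**Lemma 8.** *Player II has a winning tactic in $B(P)$.*

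*Proof.* For $b\ne0$ choose a condition $p_b\le b$, and let $\tau(b)=p_b^+$. Consider a play $b_0\ge\tau(b_0)\ge b_1\ge\cdots$, and write $p_m$ for $p_{b_m}$.

Since $p_{m+1}\le p_m^+$, Lemma 5 gives $p_{m+1}\Vdash F(p_m)\subset\Gamma$. By Lemma 7, $F(p_m)\subset F(p_{m+1})$. By Lemma 4 the union of the $F(p_m)$ is a frame, and its countable subset $\bigcup_mp_m$ is included in a condition. That condition is a lower bound of the play. ∎

## Dense Sets

The next lemma completes the proof of Theorem 1.

**Lemma 9.** *Every dense $D\subset B(P)^+$ contains a descending $\omega$-sequence with meet $0$.*

*Proof.* Suppose that $D$ contains no such sequence. For $\gamma\in E-S$, say that a $\gamma$-position $(r',\langle s'_n\rangle_n)$ *follows* a $\gamma$-position $(r,\langle s_n\rangle_n)$ if there is $d\in D$ such that

$$d\le\bigvee_n(r\cup s_n)\qquad\text{and}\qquad r'\cup s'_n\le d\wedge(r\cup s_{n+1})\quad\text{for all }n.$$

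There is no infinite sequence of $\gamma$-positions in which each term follows the preceding one. For if $d_0,d_1,\dots$ witnessed this, and $\langle a_n\rangle_n$ were the antichain given by the first position, we would have $d_{k+1}\le d_k\le\bigvee_{n\ge k}a_n$ for all $k$. The meet of the $d_k$ would then be $0$.

The pair $(\emptyset,\langle\{(\gamma,n)\}\rangle_n)$ is a $\gamma$-position. So for each $\gamma\in E-S$ we can choose a *terminal* $\gamma$-position, one that no $\gamma$-position follows. By Fodor's theorem and CH, the chosen positions have the same first coordinate $r$ for all $\gamma$ in a stationary set $Y$.

Let $f(\gamma)$ be the chosen position for $\gamma\in Y$, and let $f(\gamma)=\emptyset$ otherwise. Take $\delta\in E$ such that $f\restriction\delta=Z_\delta$, $Y\cap\delta$ is unbounded in $\delta$, and the positions $f(\gamma)$ with $\gamma<\delta$ lie below $\delta$. Then $\delta\in S$, $r^\delta=r$, and every successor block of $\delta$ carries a terminal position. We shall contradict this.

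Let $x=r\cup\{(\delta,0)\}$. This is a condition; choose $d\in D$ with $d\le x$.

Call $(A,K)$ a *pair* if $A\in P_\delta$, $0\in K\subset\omega_1$ and $A\cup(\{\delta\}\times K)\in P$. Its *height* is the height of this condition at $\delta$. A pair $(A,K)$ is *good* if, for every pair $(A',K)$ with $A'\supset A$, the condition $A'$ is compatible with $d$.

Good pairs exist. Take a condition $u\le d$ with $x\subset u$. Then $(u\restriction\delta,u(\delta))$ is good, by Lemma 1(ii) at $\delta+1$.

Let $(A,K)$ be a good pair of least possible height $\vartheta$. Every pair $(A',K)$ with $A\subset A'\in P_{\gamma_\vartheta}$ is again good, and so has height $\vartheta$. By Lemma 2(iii) we may therefore assume that $\gamma_h\in\operatorname{dom}A$ for all $h<\vartheta$.

Let $h<\vartheta$. The pair $(A\restriction\gamma_h,K\cap(h+1))$ has height at most $h$, so it is not good. Hence there is a pair $(W_h,K\cap(h+1))$ such that $W_h\supset A\restriction\gamma_h$ and $W_h$ is incompatible with $d$. By Lemma 2(iii) we may assume that $\gamma_h\in\operatorname{dom}W_h$. By Lemma 1(ii) we may replace $A$ with $A\cup(W_h\restriction\gamma_h)$.

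Do this for all $h<\vartheta$, one after another in order type at most $\omega$, and take the union. We obtain a good pair $(A,K)$ of height $\vartheta$, and sets $W_h$ that are incompatible with $d$ and satisfy (4).

Choose a successor $j>\vartheta$ to which the request $(\vartheta,K,A,\langle W_h\rangle_{h<\vartheta})$ is assigned, so large that all the $W_h$ belong to $P_{\gamma_j}$. The request is then active. Let $(r,\langle s_n\rangle_n)$ be the terminal position at $\gamma_j$.

First we show that $d\le\bigvee_n(r\cup s_n)$. Any condition below $d$ has an extension that includes $x$ and has height greater than $j$ at $\delta$. This extension meets $(j,0)$. It includes no exception, because the exceptions are incompatible with $d$. So it includes some $r\cup s_n$.

Next, use Lemma 2(i) to extend $A$ to $y_0\in P_{\gamma_j}$ such that $(y_0,K)$ is a pair of height $j$. Suppose that $y_0\subset y\in P_{\gamma_j}$ and $n\ge1$. Then $y\cup s_n\in P_\delta$ by Lemma 1(ii). Moreover $(y\cup s_n,K)$ is a pair, because $A\cup s_n\in O_{j,k}$ for all $k\in K$. Since $(A,K)$ is good, $y\cup s_n$ is compatible with $d$.

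So we can choose, by recursion on $n$, conditions $u_n\le d$ with

$$u_n\supset y_n\cup s_{n+1},\qquad y_{n+1}=u_n\restriction\gamma_j.$$

Let $r'=\bigcup_ny_n$ and $s'_n=u_n-y_{n+1}$. As $\gamma_j\in\operatorname{dom}u_n-S$, Lemma 1(ii) shows that $r'\cup s'_n$ is a condition. It includes $u_n$, and so

$$r'\cup s'_n\le d\wedge(r\cup s_{n+1}).$$

In particular these conditions are pairwise incompatible. Thus $(r',\langle s'_n\rangle_n)$ is a $\gamma_j$-position that follows a terminal one, a contradiction. ∎

## Products

We now work in ZFC and prove Theorem 2. Let $P\subset B^+$ be dense and of size $\kappa$. We regard the pairs $(b,t)\in B^+\times C_\lambda$ as elements of $B(B^+\times C_\lambda)$. Part (a) records moves in an antichain, as in the coding arguments of Debs and Galvin (see [1]).

*Proof of* (a). Let $\tau$ be a winning tactic. Fix an injection $\iota:P\to\lambda$ and, for each $b\in P$, a map $e_b$ of $\lambda$ onto $\{z\in P:z\le b\}$. Note that $\bigvee_{\xi<\lambda}\tau(e_b(\xi))=b$. Put

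$$d(b,t)=\bigvee_{\xi<\lambda}\big(\tau(e_b(\xi)),\,t^\frown\xi\big),$$

and let $D$ be the set of all $d(b,t)$ such that $b\in P$ and $t$ has a last entry, equal to $\iota(b)$. Since $d(b,t)\le(b,t)$, the set $D$ is dense.

Suppose that $d(b',t')<d(b,t)$ are in $D$. The element $d(b',t')$ is compatible with $(1,t'^\frown\eta)$ for every $\eta$, so $t\subset t'$. We cannot have $t=t'$, since $t$ determines $b$. Let $\xi$ be such that $t^\frown\xi\subset t'$, and let $z=e_b(\xi)$. Then $d(b',t')\le(\tau(z),t^\frown\xi)\le d(b,t)$. Hence $\tau(e_{b'}(\eta))\le\tau(z)$ for all $\eta$, and so $b'\le\tau(z)$.

A strictly descending sequence $d(b_k,t_k)$ in $D$ therefore gives elements $z_k$ with $b_{k+1}\le\tau(z_k)\le z_k\le b_k$. These form a play according to $\tau$, which has a lower bound $b\in B^+$. Then $(b,\bigcup_kt_k)$ lies below every $d(b_k,t_k)$, and by density so does some element of $D$. ∎

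*Proof of* (b). Let $D$ be dense and $\sigma$-closed in the completion of the product, and let $P=\{b_\alpha:\alpha<\kappa\}$. Since $\kappa<\lambda$, we can choose by recursion a descending sequence $\langle c_\alpha:\alpha<\kappa\rangle$ in $C_\lambda$, and elements $b'_\alpha\in B^+$ and $d_\alpha\in D$, such that

$$(b'_\alpha,c_{\alpha+1})\le d_\alpha\le(b_\alpha,c_\alpha).$$

For $b\in B^+$ let $\alpha(b)$ be the least $\alpha$ with $b_\alpha\le b$, and let $\tau(b)=b'_{\alpha(b)}$.

Let $x_0,x_1,\dots$ be the moves of I in a play according to $\tau$. The ordinals $\alpha(x_k)$ do not decrease. If they are eventually equal to $\alpha$, then $b_\alpha$ is a lower bound of the play.

Otherwise pass to a subsequence on which they strictly increase. If $\alpha<\beta$ occur in it, then $b_\beta\le b'_\alpha$ and $c_\beta\le c_{\alpha+1}$, so $d_\beta\le d_\alpha$. These elements of $D$ have a lower bound $(b,c)$ in the product, and $b$ is a lower bound of the play. ∎

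## Co-dense Orderings

Finally we prove Theorem 3. The conditions are trees of height $\omega_1$, in the style of Hechler forcing. For $g,g'\in\omega^\omega$, $g\le g'$ means domination everywhere and $g\le^*g'$ means eventual domination.

Let $T=(\omega^\omega)^{<\omega_1}$. For $s\in T$ and $F:T\to\omega^\omega$ put

$$[s,F]=\{t\in T:s\subset t\text{ and }F(t\restriction i)\le^*t(i)\text{ whenever }|s|\le i<|t|\},$$

$$[s,F]^\circ=\{t\in[s,F]:t=s\text{ or }F(s)\le t(|s|)\}.$$

We call $s$ the *stem* of these sets. Let $Q$ consist of all the sets $[s,F]$ and $P$ of all the sets $[s,F]^\circ$, and order $P\cup Q$ by inclusion.

**Lemma 10.** *$P\cup Q$ is separative, both $P$ and $Q$ are dense in it, and $Q$ is $\sigma$-closed.*

*Proof.* We have $[s,F]^\circ\subset[s,F]$, and $[t,F]\subset[s,F]^\circ$ for every $t\in[s,F]^\circ$ other than $s$. So both sets are dense.

Suppose that $t\in p'-p$. Extend $t$ properly within $p'$ to some $t'$ that is not an initial segment of the stem of $p$. No extension of $t'$ belongs to $p$, so the part of $p'$ above $t'$ is a condition incompatible with $p$. This proves separativity.

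Let $[s_n,F_n]$ be descending. Put $s=\bigcup_ns_n$, and choose $F$ with $F_n(t)\le^*F(t)$ for all $n$ and $t$. Then $[s,F]$ is a lower bound. ∎

Thus $B=B(P\cup Q)$ is countably closed, and $P$ is a dense subset of $B^+$.

**Lemma 11.** *$P$ has no $\sigma$-closed dense subset.*

*Proof.* Let $D\subset P$ be dense. We claim that there are $s\in T$ and $n<\omega$ with the following property:

> for every $F$ there is $[s,G]^\circ\in D$ such that $[s,G]^\circ\subset[s,F]$ and $G(s)(m)\ge F(s)(m)$ for all $m\ge n$.

Suppose not, and choose a counterexample $F_{s,n}$ for each $s$ and $n$. Every node has only countably many initial segments. So there is an $F$ such that, for all $t$,

- $F_{s,n}(t)\le^*F(t)$ whenever $s\subset t$ and $n<\omega$;
- $F_{t,n}(t)(m)\le F(t)(m)$ whenever $n\le m$.

Take $[s,G]^\circ\in D$ included in $[\emptyset,F]$. Then $[s,G]^\circ\subset[s,F_{s,n}]$ for every $n$. Since $s^\frown G(s)\in[\emptyset,F]$, there is an $n$ such that $G(s)(m)\ge F(s)(m)$ for all $m\ge n$. This contradicts the choice of $F_{s,n}$, and the claim is proved.

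Fix such $s$ and $n$. Choose $d_k=[s,G_k]^\circ\in D$ by recursion, applying the claim at step $k+1$ to the function

$$F(t)(m)=1+\max_{i\le k}G_i(t)(m).$$

For $k<l$ we then have $d_l\subset[s,G_k]$, and $G_k(s)(m)<G_l(s)(m)$ for all $m\ge n$. Pass to a subsequence on which $G_k(s)(m)$ is also nondecreasing in $k$ for each of the finitely many $m<n$. Along this subsequence $G_k(s)\le G_l(s)$ for $k<l$, and so $d_l\subset d_k$.

A lower bound would contain a node $t$ properly extending $s$, with $t(|s|)(n)\ge G_k(s)(n)$ for infinitely many $k$. This is impossible. ∎
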